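\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Oc}{{\bf O}}
\newcommand{\Os}{\widetilde{\bf O}}
\newcommand{\K}{{\bf K}}
\newcommand{\ImK}{{\rm Im}\,{\bf K}}
\newcommand{\hG}{\hat\Gamma}
\begin{document}

\begin{center}
{\LARGE\bf Octonionic and Split-Octonionic Spinors\\[2mm] in Any Signature.\\[2mm] The Minimal Realizations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}
\centerline{\bf Abstract}
\vspace{3mm}

The smallest size of octonionic and split-octonionic Gamma matrices is determined in every signature, with and without the Weyl projection. From ten dimensions on the signature gives no obstruction: over either algebra, every irreducible real Clifford module is a space of octonionic columns acted on by octonionic matrices. This includes cases outside the existing classifications, such as $4\times4$ matrices over the division octonions in signature $(6,5)$ and over the split octonions in signature $(10,1)$. For the division octonions we further determine the smallest size compatible with a real Dirac conjugation matrix, show that the minimal realizations come in continuous families, and prove that exactly three eleven-dimensional realizations support the octonionic $M$-algebra.

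\section{Introduction.}

Supersymmetric theories in ten and eleven dimensions are closely tied to the octonions \cite{kt,bh}. At the same time, duality arguments place $M$-theory in three signatures, $(10,1)$, $(2,9)$ and $(6,5)$ \cite{hull}. Before building octonionic models one should therefore know in which signatures a spinor can be written as a column of octonions, acted on by octonionic Gamma matrices, and how long the column must be.

For the associative division algebras the answer follows from the structure of the Clifford algebras \cite{abs,por}. Octonionic representations were developed by Schray and Manogue \cite{sm}. Their systematic list is due to Carrion, Rojas and Toppan \cite{crt} (see also \cite{top}), who were motivated by the octonionic $M$-algebra of \cite{lt}. Kuznetsova and Toppan \cite{kuto} extended it to the split octonions. Later treatments of particular signatures include \cite{bh,abdhn,bk} and, for tensor products of two composition algebras, \cite{kra}.

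The lists of \cite{crt,top,kuto} rest on one ansatz. Out of the $D=p+q$ Gamma matrices, $D-7$ are real, and the other seven are the imaginary units times a common real matrix. This requires $\max(p,q)\geq7$ for the division octonions and $\min(p,q)\geq3$ for the split ones. For this reason split octonions were brought in to treat $(6,5)$ in \cite{kuto}. The whole series $p=q+1$ is left out of the maximal octonionic algebras in \cite{crt}. Whether other realizations exist was not examined.

In this work we drop the ansatz. Let $d(p,q)$ be the dimension of an irreducible real Clifford module. Our results are the following.

{\em i}) For $D\geq10$, in any signature and over either algebra, $n\times n$ Gamma matrices exist if and only if $n$ is a multiple of $d(p,q)/8$.

{\em ii}) For $D\leq9$ there are further obstructions. We find the smallest size in each of these signatures, and solve the same problem for Weyl spinors in all dimensions.

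{\em iii}) The free dynamics of \cite{crt} uses a real matrix $A$ to define barred spinors. For the division octonions this requirement raises the smallest size in exactly two signatures, $(5,5)$ and $(6,5)$.

{\em iv}) For the division octonions, every signature with $D\geq10$ has a continuum of inequivalent minimal realizations. Among the $4\times4$ realizations in $D=11$ exactly three admit a real $A$, and one of them lies outside the ansatz.

The plan of the paper is the following. Section {\bf 2} fixes the definitions. Section {\bf 3} contains the constructions and proves {\em i}). Sections {\bf 4} and {\bf 5} treat the low dimensions and the Weyl spinors. The matrix $A$ is discussed in section {\bf 6} and the continuous families in section {\bf 7}. Section {\bf 8} applies the results to eleven dimensions. The questions left open are collected in the Conclusions.

\section{On Clifford algebras and octonionic matrices.}

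Let $V=\R^D$ carry the quadratic form $Q(v)=\eta_{\mu\nu}v^\mu v^\nu$, with $p$ positive and $q$ negative signs, and let $C(p,q)$ be its Clifford algebra. Every real $C(p,q)$-module is a sum of irreducible ones, whose dimension is \cite{abs,por}
\begin{equation}\label{d}
d(p,q)=\begin{cases}2^{\lfloor D/2\rfloor}& p-q=0,1,2 \bmod 8,\\ 2\cdot2^{\lfloor D/2\rfloor}&\text{otherwise.}\end{cases}
\end{equation}
The irreducible complex modules have dimension $2^{\lfloor D/2\rfloor}$. We write $(p,q)\leq(p',q')$ when $p\leq p'$ and $q\leq q'$.

The symbol $\K$ denotes either the division octonions $\Oc$ or the split octonions $\Os$. The basis is $e_0=1,e_1,\ldots,e_7$, with indices $a,b=0,\ldots,7$ and $i,j=1,\ldots,7$. The squares $e_i^2=\epsilon_i$ all equal $-1$ for $\Oc$. For $\Os$ four equal $+1$ and three equal $-1$, in an order that we are free to choose. The norm is $N(x)=x\bar x$, with bilinear form $N(x,y)$.

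By alternativity, the left multiplications $L_ax=e_ax$ obey
\begin{equation}
L_iL_j+L_jL_i=2\epsilon_i\delta_{ij}.
\end{equation}
Thus $L_1,\ldots,L_6$ generate all real $8\times8$ matrices and $L_7=\pm L_1\cdots L_6$. In particular the $29$ operators $1$, $L_i$, $L_iL_j$ ($i<j$) are linearly independent. All but the first are skew with respect to $N$.

An $n\times n$ matrix over $\K$ is a sum $X=\sum X_ae_a$ with real matrices $X_a$. It acts on columns $\Psi\in\K^n$ as the operator $\hat X=\sum X_a\otimes L_a$. A {\em realization} of $C(p,q)$ of {\em size} $n$ is a set of such matrices with
\begin{equation}\label{cl}
\Gamma_\mu(\Gamma_\nu\Psi)+\Gamma_\nu(\Gamma_\mu\Psi)=2\eta_{\mu\nu}\Psi\qquad\text{for all }\Psi\in\K^n.
\end{equation}
This is the usual way of reading the Clifford relation on octonionic spinors \cite{sm,abdhn,bk}. It says that the Dirac operator squares to the wave operator.

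Taking $\Psi$ real in (\ref{cl}) gives the matrix identity $\{\Gamma_\mu,\Gamma_\nu\}=2\eta_{\mu\nu}$ used in \cite{crt}. The converse holds for {\em monomial} matrices, those of the form $Pe_a$ with $P$ real. Indeed $e_a^2=L_a^2$, and $e_a,e_b$ commute or anticommute exactly when $L_a,L_b$ do. The realizations over $\K$ in \cite{crt,top,kuto} are monomial, so they satisfy (\ref{cl}).

A realization makes $\K^n$ a real Clifford module. Therefore
\begin{equation}\label{div}
d(p,q)\ \text{ divides }\ 8n.
\end{equation}
To obtain finer conditions, put $\Gamma(v)=v^\mu\Gamma_\mu=\sum X_a(v)e_a$ and expand $\hG(v)^2=Q(v)$ in the $29$ independent operators. Then (\ref{cl}) is equivalent to
\begin{equation}\label{comp}
[X_i,X_j]=0,\qquad\{X_0,X_i\}=0,\qquad X_0^2+\sum_i\epsilon_iX_i^2=Q
\end{equation}
for every $v$. For $D\geq2$ Clifford generators are traceless, so ${\rm tr}\,X_0=0$.

\section{Octonionic realizations revisited. Explicit constructions.}

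In this section we prove the following statement.

\medskip
{\em Let $D\geq10$ and $\K=\Oc$ or $\Os$. Then $C(p,q)$ has a realization of size $n$ over $\K$ if and only if $n$ is a multiple of $d(p,q)/8$. The realization can be chosen monomial.}
\medskip

Necessity is (\ref{div}). Since direct sums are allowed, it remains to reach the size $d(p,q)/8$.

We begin with the ansatz of \cite{crt,kuto}, which we call {\em standard}. Take an irreducible real Clifford module with orthogonal generators $\gamma_1,\ldots,\gamma_{D-7},b$, and form
\begin{equation}\label{std}
\gamma_1,\ \ldots,\ \gamma_{D-7},\qquad be_1,\ \ldots,\ be_7.
\end{equation}
Replacing $b$ by the seven $be_i$ adds six dimensions and preserves $p-q \bmod 8$, so the size is $d(p,q)/8$. Over $\Oc$ this covers $\max(p,q)\geq7$. Over $\Os$ it covers $\min(p,q)\geq3$, $D\geq7$.

The new ingredient is a realization in which two of the imaginary units are used three times each. In terms of
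\[
\tau_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\tau_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\tau_A=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
define the antisymmetric real matrices
\begin{equation}
\begin{array}{lll}
I_1=\tau_A\otimes\tau_1,& I_2=\tau_A\otimes\tau_2,& I_3={\bf 1}_2\otimes\tau_A,\\
J_1=\tau_1\otimes\tau_A,& J_2=\tau_2\otimes\tau_A,& J_3=\tau_A\otimes{\bf 1}_2.
\end{array}
\end{equation}
They express the classical isomorphism ${\bf H}\otimes{\bf H}=\R(4)$. All six square to $-1$, they anticommute within each triple, and every $I_r$ commutes with every $J_s$. Consider the eleven $4\times4$ matrices
\begin{equation}\label{seed}
I_re_1,\qquad J_re_2\quad(r=1,2,3),\qquad {\bf 1}_4e_3,\ \ldots,\ {\bf 1}_4e_7.
\end{equation}
Two of them with the same unit have anticommuting real factors. Two with different units have commuting real factors. Hence all of them anticommute. Their squares are $-\epsilon_1$ (three times), $-\epsilon_2$ (three times) and $\epsilon_3,\ldots,\epsilon_7$. The resulting signatures are
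\begin{equation}\label{seedtable}
\begin{array}{|c|c|c|}\hline
\K&(\epsilon_1,\epsilon_2)&(p,q)\\ \hline
\Oc&(-,-)&(6,5)\\ \hline
\Os&(-,-)&(10,1)\\ \hline
\Os&(+,-)&(6,5)\\ \hline
\Os&(+,+)&(2,9)\\ \hline
\end{array}
\end{equation}
Over $\Oc$ the signatures $(10,1)$ and $(2,9)$ are standard. So all three signatures with $D=11$ and $p-q=1\bmod8$ have size $4$ over both algebras.

To propagate this result we use four operations. Each is classical for real Clifford modules \cite{por}, and each preserves monomial realizations. The first two are the lifting algorithms of \cite{crt}, which double the size:
\begin{align}
\tau_1\otimes\Gamma_\mu,\quad\tau_A\otimes{\bf 1},\quad\tau_2\otimes{\bf 1}&:\qquad(p,q)\mapsto(p+1,q+1),\label{one}\\
\tau_A\otimes\Gamma_\mu,\quad\tau_1\otimes{\bf 1},\quad\tau_2\otimes{\bf 1}&:\qquad(p,q)\mapsto(q+2,p).\label{two}
\end{align}
The third is {\em doubling}. Each $\Gamma_\mu$ is replaced, at will, by $\Gamma_\mu\otimes{\bf 1}_2$ or by $\Gamma_\mu\otimes\tau_A$. This gives every signature of the same dimension, at twice the size.

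The fourth applies when four generators of square $+1$ have their entries in one subalgebra $\R+\R e_i$. For matrices over this subalgebra $X\mapsto\hat X$ is multiplicative. Let $\Omega$ be the product of the four. Then $\hat\Omega^2=1$, and $\hat\Omega$ anticommutes with these four generators and commutes with the others. Multiplying the four by $\Omega$ gives, at unchanged size,
\begin{equation}\label{flip}
(p,q)\mapsto(p-4,q+4).
\end{equation}

We now treat $p-q=1\bmod8$ by induction on the odd dimension $D\geq11$. The required size is $2^{(D-7)/2}$. Let $D\geq13$. If $p,q\geq1$, apply (\ref{one}) to $(p-1,q-1)$. If $q=0$, apply (\ref{two}) to $(0,p-2)$. If $p=0$, then $q\geq15$, and we apply (\ref{one}), (\ref{two}) and (\ref{flip}) in turn:
\begin{equation}
(q-5,1)\mapsto(q-4,2)\mapsto(4,q-4)\mapsto(0,q).
\end{equation}
The last step is allowed. Three of the four positive generators of $(4,q-4)$ were introduced by the two lifts and are real, and the fourth is monomial.

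For $p-q=0$ or $2\bmod8$, delete a generator from $(p+1,q)$ or $(p,q+1)$ respectively. For the remaining values of $p-q$ put $m=\lfloor D/2\rfloor$, keep $D$ generators of $(m+1,m)$, and double. By (\ref{d}) the size is $d(p,q)/8$ in every case, and the proof is complete.

\section{The low-dimensional space-times. A classification.}

Below ten dimensions condition (\ref{div}) is no longer sufficient.

\medskip
{\em For $D\leq9$ the smallest size is given by the first column of the following table whose condition is met by $(p,q)$.}
\begin{equation}\label{NW}
\begin{array}{|c||c|c|c|}\hline
&n=1&n=2&n=4\\ \hline\hline
\Oc&\leq(0,7),\ (1,0)&D\leq7,\ \text{ or }\leq(9,0),\ (1,8)&\text{all}\\ \hline
\Os&\leq(4,3)&D\leq7,\ \text{ or }\leq(5,4)&\text{all}\\ \hline
\end{array}
\end{equation}

The signatures displayed are standard, except $(1,0)$, where $\Gamma=1$. Deleting generators and doubling gives all the other entries.

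We turn to the lower bounds. If $n=1$ and $D\geq2$, then $\Gamma(v)$ is an imaginary octonion with square $Q(v)$. This proves the first column. The size $3$ is excluded for $D=8,9$ by (\ref{div}). It remains to find the signatures with $n=2$ and $D\geq8$. We prove a normal form which will also serve in eleven dimensions.

Let $U$ be the span of the real Gamma matrices of $C(2,1)$ if $n=2$, and of $C(3,2)$ if $n=4$. Let $[U,U]$ be the span of their commutators.

\medskip
{\em Consider a realization with $n=2$, $D\geq8$, or with $n=4$, $D\geq10$, such that $X_0\in[U,U]$ and $X_i\in\R+U$. Then $\Gamma(V)$ is contained in one of the spaces}
\begin{equation}\label{normal}
\begin{array}{rll}
{\rm I}:&\{ue+x:\ u\in U,\ x\in\ImK,\ x\perp e\},&e\in\ImK,\ e^2=\pm1,\\[1mm]
{\rm II}:&\{bu+bx:\ u\in U,\ u\perp b,\ x\in\ImK\},&b\in U,\ b^2=\pm1.
\end{array}
\end{equation}

Three remarks are used in the proof. First, $8n\leq2^{\lfloor D/2\rfloor}$, so $\C\otimes\K^n$ is irreducible. An operator commuting with all the $\hG_\mu$ is therefore scalar, and the $X_a(v)$ have no common invariant subspace other than $0$ and $\C^n$. Second, all our quantities are polynomial in $v$. If a scalar one times a matrix one vanishes identically, then so does one of the factors. Third, in a linear space of two-index tensors of rank at most one, all elements share their left factor or all share their right factor. This is because a sum of two such tensors, with both factors independent, has rank two.

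Write $\Gamma=F+c+y$, with $F=X_0$, $c\in\ImK$ and $y\in U\otimes\ImK$. Two elements of $U$ commute only when they are proportional, so by (\ref{comp}) $y$ has rank at most one. There are two cases.

{\em a}) $y=u(v)e$ with a fixed $e\neq0$. Not all $c(v)$ are multiples of $e$, for otherwise $L_e$ would commute with the $\hG_\mu$. Choose a linear form $\varphi$ on $\ImK$ with $\varphi(e)=0$ and $\varphi(c)\not\equiv0$. The second relation in (\ref{comp}) gives $\varphi(c)F=0$, hence $F\equiv0$. Irreducibility now forces $u\not\equiv0$. Since
\[
\hG^2=c^2+u^2e^2-2N(c,e)\,u
\]
is scalar, we have $c\perp e$. If $e^2=0$, then $L_e$ anticommutes with the $\hG_\mu$ and its kernel is a proper nonzero invariant subspace. So $e$ can be normalized, and we obtain type I.

{\em b}) $y=b\lambda(v)$ with a fixed $b\neq0$, where $\lambda:V\to\ImK$ has rank at least two. Here $F\not\equiv0$, for otherwise $b$ would commute with the $\hG_\mu$. From
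\[
2c_iF+\lambda_i\{F,b\}=0
\]
we get $c_i\lambda_j=c_j\lambda_i$. Two of the linear forms $\lambda_i$ are independent, so $c=k\lambda$ with a constant $k$. Then $F$ anticommutes with $k+b$, and $(k+b)^2=k^2+b^2+2kb$ commutes with all the $X_a$. Hence $k=0$. The kernel of $b$ is invariant under the $X_a$, so $b^2\neq0$. The elements of $[U,U]$ anticommuting with $b$ are the $bu$ with $u\perp b$, and we obtain type II.

On the two spaces the quadratic form is $u^2e^2+x^2$ and $b^2(x^2-u^2)$ respectively. Their signatures are
\begin{equation}\label{sig}
\begin{array}{|c||c|c|c||c|}\hline
&\Oc,\ {\rm I}&\Oc,\ {\rm II},\ b^2=1&\Oc,\ {\rm II},\ b^2=-1&\Os,\ \text{all types}\\ \hline\hline
n=2&(1,8)&(1,8)&(9,0)&(5,4)\\ \hline
n=4&(2,9)&(2,9)&(10,1)&(6,5)\\ \hline
\end{array}
\end{equation}
For $n=2$ the space $U=[U,U]$ consists of all traceless matrices, so the hypotheses on $X_0$ and $X_i$ hold automatically. The first row of (\ref{sig}) completes the proof of (\ref{NW}).

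\section{Weyl spinors. A classification.}

A {\em Weyl realization} with $n$ components is a realization of size $2n$ of the form
\begin{equation}
\Gamma(v)=\begin{pmatrix}0&\sigma(v)\\ \tilde\sigma(v)&0\end{pmatrix}.
\end{equation}
The even subalgebra of $C(p,q)$ is isomorphic to $C(p,q-1)$ if $q\geq1$, and to $C(q,p-1)$ if $p\geq1$. Let $w(p,q)$ be the dimension of its irreducible real modules.

\medskip
{\em For $D\geq11$, over either algebra, a Weyl realization with $n$ components exists if and only if $n$ is a multiple of $w(p,q)/8$. For $D\leq10$ the smallest $n$ is given by the following table, read as in (\ref{NW}).}
\begin{equation}\label{W}
\begin{array}{|c||c|c|c|}\hline
&n=1&n=2&n=4\\ \hline\hline
\Oc&\leq(8,0),\ (0,8),\ (1,1)&D\leq8,\ \text{ or }\leq(9,1),\ (1,9)&\text{all}\\ \hline
\Os&\leq(4,4)&D\leq8,\ \text{ or }\leq(5,5)&\text{all}\\ \hline
\end{array}
\end{equation}

A realization $\Gamma_\mu$ of $(p,q)$ of size $n$ gives Weyl realizations of $(p,q+1)$ and $(q+1,p)$ with $n$ components, through $\sigma=(\Gamma_\mu,{\bf 1})$ and $\tilde\sigma=\pm(\Gamma_\mu,-{\bf 1})$. Existence thus follows from sections {\bf 3} and {\bf 4}.

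Conversely, $\K^n$ is a module over the even subalgebra, so $w(p,q)$ divides $8n$. This settles $D\geq11$ and excludes $n=3$ for $D=9,10$. If $n=1$, then $N(\sigma)N(\tilde\sigma)=Q^2$. For $D\geq3$ the polynomial $Q$ is irreducible, so $N(\sigma)$ is a nonzero multiple of $Q$. This proves the first column.

There remains $n=2$ with $D\geq9$. Write $\sigma=\sum X_ae_a$ and $\tilde\sigma=\sum Y_a\bar e_a$. The expansion which led to (\ref{comp}) now gives
\begin{equation}\label{Z}
[Z_a,Z_b]=0,\qquad\sum_aN(e_a)Z_a^2=Q,\qquad Z_a=\begin{pmatrix}0&X_a\\ Y_a&0\end{pmatrix}.
\end{equation}
These equations are preserved by $X_a\mapsto gX_ah$, $Y_a\mapsto h^{-1}Y_ag^{-1}$ for invertible real $g,h$. They are also preserved when a similarity of $N$ acts on the index $a$ and the $Y_a$ are rescaled. Multiplication by an invertible octonion is such a similarity.

Regard $\sigma(v)\in\R(2)\otimes\K$ as a real $4\times8$ array. Suppose it has rank one at some $v_0$ with $Q(v_0)=s=\pm1$. Since $\hat\sigma(v_0)$ is invertible, the above transformations bring $\sigma(v_0)$ to ${\bf 1}_2$. For $v\perp v_0$ we then have $\tilde\sigma(v)=-s\sigma(v)$ and $\hat\sigma(v)^2=-sQ(v)$. So $(p,q-1)$ or $(q,p-1)$ has a realization of size $2$, and (\ref{NW}) gives the second column of (\ref{W}). It is therefore enough to find such a $v_0$.

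If $Q(v)\neq0$, no joint eigenvalue of the commuting $Z_a$ is the zero vector. Some real combination $\sum t_aZ_a$ is then invertible, and so is $Y=\sum t_aY_a$. The $2\times2$ matrices $X_aY$ commute with each other, so they span at most two dimensions. Hence $\sigma(v)$ has rank at most two, and by continuity this holds for all $v$.

Fix a non-null $v_1$. We may assume that $\sigma(v_1)$ has rank two. After multiplication by $h=Y$, the $X_a(v_1)$ span a plane $P$ of commuting matrices. Choose bases of $\R(2)$ and $\K$ in which
\[
\sigma(v_1)=\begin{pmatrix}{\bf 1}_2&0\\0&0\end{pmatrix},\qquad
\sigma(v)=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},
\]
the first two rows corresponding to $P$. We use an argument of Flanders \cite{fla}. The rank bound for $\sigma(v+tv_1)$ gives $M_{22}=M_{21}(t+M_{11})^{-1}M_{12}$ for large $t$, so that
\begin{equation}\label{fl}
M_{22}=0,\qquad M_{21}M_{12}=0.
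\end{equation}

The $2\times2$ block $M_{21}$ cannot vanish identically. If it did, all $X_a(v)$ would lie in $P$ and have a common eigenvector $z\in\C^2$. The eight-dimensional complex space $\C z\otimes\K$ would be preserved by every $\hat\sigma(v)$ and, for non-null $v$, by its inverse. It would then be a module over the even subalgebra, whose modules have dimension at least $16$.

If $M_{21}$ is invertible somewhere, then $M_{12}\equiv0$. Setting the second column of $\sigma(v)$ to zero imposes at most four linear conditions and leaves rank at most one. Otherwise $M_{21}$ always has rank at most one, so it ranges over a space of dimension at most two. Let $\rho$ be a nonzero row of some $M_{21}(v')$. Polarizing (\ref{fl}) shows that $M_{21}(v)=0$ implies $\rho M_{12}(v)=0$. The conditions $M_{21}(v)=0$ and $\rho M_{11}(v)=0$ are again at most four, and they leave rank at most one.

In both cases the rank is at most one on a subspace of dimension at least $D-4>D/2$. Such a subspace contains a non-null vector, which gives the required $v_0$.

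As a consequence, the spinor dimensions tabulated in section 9 of \cite{crt} are optimal, apart from the entry $(3,7)$. There four components suffice instead of eight, in agreement with the $\Oc\otimes{\bf H}$ case of the construction in \cite{kra}.

\section{On hermitian realizations.}

We call a realization {\em hermitian} if there is an invertible real matrix $A$ with
\begin{equation}\label{A}
A^T=\alpha A,\qquad A\Gamma_\mu=\xi\,\Gamma_\mu^\dagger A,\qquad\alpha,\xi=\pm1,
\end{equation}
where $\dagger$ is the conjugate transpose. This is the structure behind the barred spinors of \cite{crt}. In components it reads $AX_0=\xi X_0^TA$ and $AX_i=-\xi X_i^TA$. Equivalently, the adjoint of $\hG_\mu$ for the form $(\Psi,\Phi)={\rm Re}\,\Psi^\dagger A\Phi$ is $\xi\hG_\mu$.

\medskip
{\em Over $\Oc$ the smallest size is attained by a hermitian realization in every signature except $(5,5)$ and $(6,5)$. In these two the smallest hermitian size is $8$.}

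{\em Over $\Os$, for odd $D\geq11$, the smallest hermitian size is $d(p,q)/4$ if $p-q=1\bmod8$ and $\min(p,q)\leq2$. It is $d(p,q)/8$ otherwise.}
\medskip

We start with existence. The standard realizations are hermitian, with $A$ the product of those $\gamma_r$ whose square equals $b^2$. Deleting generators preserves (\ref{A}), and so does doubling, with $A\mapsto A\otimes\tau_2$. This gives all the sizes claimed over $\Os$. Over $\Oc$ it covers $\max(p,q)\geq7$ and the whole of (\ref{NW}).

Six signatures remain. The standard $(7,6)$ realization gives size $8$ for $(4,6)$, $(5,6)$ and $(6,6)$, where this is minimal, and also for $(5,5)$ and $(6,5)$. For $(6,4)$ consider
\begin{equation}\label{second}
I_1,\quad I_2,\qquad I_3J_re_1\quad(r=1,2,3),\qquad I_3e_2,\ \ldots,\ I_3e_7.
\end{equation}
These matrices anticommute. Over $\Oc$ the first five square to $-1$ and the last six to $+1$, so this is a second realization of $(6,5)$. After deleting $I_3J_3e_1$, (\ref{A}) holds with $A=I_3J_3$ and $\alpha=\xi=1$.

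For the lower bound over $\Oc$ it suffices to exclude a hermitian realization of $(5,5)$ of size $4$. In any ten-dimensional hermitian realization of this size, the $2^{10}$ ordered products of the $\hG_\mu$ form a basis of the operators on $\R^{32}$. The map sending an operator to its adjoint has trace $32\alpha$. Computing this trace in our basis gives
\begin{equation}\label{alphaxi}
32\alpha=\sum_k\binom{10}{k}\xi^k(-1)^{k(k-1)/2}=32\xi.
\end{equation}

{\em a}) $\alpha=\xi=-1$. After a real change of basis, $A$ is the product of the two negative generators of $C(3,2)$. The $A$-self-adjoint real matrices then form $\R+U$ and the skew ones form $[U,U]$. The normal form (\ref{normal}) applies, and (\ref{sig}) excludes $(5,5)$.

{\em b}) $\alpha=\xi=1$. A generator of square $-1$ reverses the sign of $(\Psi,\Psi)$. Hence $A$ has signature $(2,2)$ and we may take $A=\tau_A\otimes\tau_A$. With $U$ now denoting the traceless $2\times2$ matrices, we have
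\[
\Gamma=F+y'+y'',\qquad F\in U\otimes U,\quad y_i'\in U\otimes{\bf 1},\quad y_i''\in{\bf 1}\otimes U.
\]
Note that $\{F,y'_i\}\in{\bf 1}\otimes U$ and $\{F,y''_i\}\in U\otimes{\bf 1}$. The first two relations in (\ref{comp}) therefore hold for $y'$ and $y''$ separately. As in section {\bf 4}, each of $y'$, $y''$ has the form $u(v)e$, or the form $b\lambda(v)$ with $b$ anticommuting with $F$.

If both have the first form, with octonions $e',e''$, take orthonormal imaginary $x,x'$ orthogonal to them. Then $L_xL_{x'}$ commutes with the $\hG_\mu$. If both have the second form, with matrices $b',b''$, then $b'b''$ commutes with the $\hG_\mu$. Both cases contradict irreducibility.

We are left with $\Gamma=F+b\lambda+ue$, where $b$ commutes with $u$. The kernel of $b$ is invariant, so $b^2\neq0$. For every imaginary $x\perp e$,
\[
\{b\otimes L_x,\hG(v)\}=-2b^2N(x,\lambda(v))
\]
is a scalar. For a suitable $v_x$ the operator $b\otimes L_x-\hG(v_x)$ thus anticommutes with all ten generators, and is a multiple of their product. This operator is self-adjoint, while the product is skew, so it vanishes. Hence $\Gamma(V)$ contains the six-dimensional space of the $bx$, on which $Q$ is definite. This is impossible in signature $(5,5)$.

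Finally let $\K=\Os$, $p-q=1\bmod8$ and $\min(p,q)\leq2$, and suppose that a realization of size $d(p,q)/8$ is hermitian. Let $B$ be the product of the $\hG_\mu$ of the less frequent sign, and put $h(\Psi,\Phi)=(\Psi,B\Phi)$. Every generator, applied to both arguments, multiplies $h$ by the same sign. The product of all generators is $\pm1$ and $D$ is odd, so this sign is $+$.

Thus $h$ is invariant under a finite group acting absolutely irreducibly. By Schur's lemma it is a nonzero multiple of a positive definite form. On the other hand, $B$ involves only $1$, $L_i$ and $L_iL_j$. Hence $h(zx,zx)=0$ for any real column $z$ and any null octonion $x$, a contradiction.

\section{Continuous families of realizations.}

We call two realizations {\em equivalent} if they are related by conjugation with a real matrix, an $O(p,q)$ transformation of the index $\mu$, and an isometry of $\ImK$ applied to the entries. The last class includes the $G_2$ automorphisms. The number
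\begin{equation}
\kappa=\frac1n\,\eta^{\mu\nu}\,{\rm tr}\,({\rm Re}\,\Gamma_\mu\;{\rm Re}\,\Gamma_\nu)
\end{equation}
is an invariant. For a monomial realization it counts the real generators. In contrast with real Gamma matrices, no finite list of representatives is possible.

\medskip
{\em Over $\Oc$, every signature with $D\geq10$ has a continuum of inequivalent realizations of minimal size.}
\medskip

We first choose a minimal monomial realization containing four generators of which $\ell=1$ or $3$ are real and the others are multiples of $e_1$. If $\max(p,q)\geq7$ we use (\ref{std}), which has $D-7\geq3$ real generators. For $(4,6)$, $(5,6)$ and $(6,6)$ we delete imaginary generators other than $be_1$ from the standard $(7,6)$ realization. For $(6,5)$ we use $I_1$ and the $I_3J_re_1$ in (\ref{second}). Deleting $I_2$ or $I_3e_7$ gives $(6,4)$ and $(5,5)$.

The product $\Omega$ of the four generators is a real matrix times $e_1$, and $\Omega^2=\pm1$. Conjugate all the $\hG_\mu$ by $\exp(\theta\hat\Omega/2)$. The four chosen generators become the octonionic matrices
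\begin{equation}
e^{\theta\Omega}\,\Gamma_\mu=(c+s\Omega)\Gamma_\mu,\qquad c^2-s^2\Omega^2=1,
\end{equation}
and the others are unchanged. So we have a realization for every $\theta$.

Each of the $\ell$ formerly real generators contributes $c^2$ to $\kappa$. Each of the other $4-\ell$ contributes $-s^2\Omega^2=1-c^2$. Therefore
\begin{equation}
\kappa(\theta)=\kappa(0)+(2\ell-4)(c^2-1),
\end{equation}
with $c=\cos\theta$ or $\cosh\theta$. Since $\ell\neq2$, the invariant takes a continuum of values.

\section{An application. Free dynamics and the octonionic $M$-algebra.}

The realizations (\ref{seed}) support a free dynamics whether or not a real $A$ exists. Define
\begin{equation}
\langle\Psi,\Phi\rangle=\sum_{r=1}^4N\big(\Psi_r,\,e_1(e_2\Phi_r)\big).
\end{equation}
With respect to $\sum N(\Psi_r,\Phi_r)$, the first six generators are self-adjoint and the last five are skew. The skew operator $L_1L_2$ anticommutes with the former and commutes with the latter. It follows that $\langle\Psi,\Phi\rangle$ is antisymmetric and $\langle\Psi,\Gamma_\mu\Phi\rangle$ is symmetric. The Lorentz generators $\frac14[\hG_\mu,\hG_\nu]$ then preserve $\langle\ ,\ \rangle$. For anticommuting spinor components, both terms of
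\begin{equation}
{\cal L}=\langle\Psi,\Gamma^\mu\partial_\mu\Psi\rangle+m\langle\Psi,\Psi\rangle
\end{equation}
are nontrivial and Lorentz invariant. This holds in every row of (\ref{seedtable}), including $(6,5)$ over $\Oc$ and $(10,1)$ over $\Os$.

The octonionic $M$-algebra of \cite{lt,crt} needs more. Its right-hand side is a hermitian $4\times4$ octonionic matrix, with $52$ real components, expanded as
\begin{equation}\label{M}
{\cal Z}=P^\mu A\Gamma_\mu+Z^{\mu\nu}A[\Gamma_\mu,\Gamma_\nu],
\end{equation}
with $A$ as in (\ref{A}). All the possibilities can now be listed.

\medskip
{\em Up to equivalence there are exactly three hermitian realizations over $\Oc$ with $D=11$ and size $4$. One has signature $(10,1)$ and two have signature $(2,9)$. Over $\Os$ the only possible signature is $(6,5)$.}
\medskip

The product of the eleven generators is a scalar, hence self-adjoint, which gives $\xi=-1$. Applying (\ref{alphaxi}) to ten of them gives $\alpha=-1$. As in case {\em a}) of section {\bf 6} the normal form applies, and for reasons of dimension $\Gamma(V)$ equals one of the spaces (\ref{normal}). The signatures are in the second row of (\ref{sig}).

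Over $\Oc$ all unit imaginary $e$ are related by rotations, and all $b$ of a given square are related by $Spin(3,2)$. This leaves three classes, each of them hermitian. The two with signature $(2,9)$ are distinguished by $\kappa$, which is $0$ for type I and $4$ for type II.

The restriction on the signatures of the $M$-algebra stated in \cite{kuto} is thus correct without the ansatz. What fails over $\Oc$ in signature $(6,5)$ is the existence of a real $A$.

The realizations of type II are the standard ones. Type I has no real generator. In terms of the Gamma matrices of $C(3,2)$ it reads
\begin{equation}
\gamma_1e_1,\ \ldots,\ \gamma_5e_1,\qquad{\bf 1}_4e_2,\ \ldots,\ {\bf 1}_4e_7.
\end{equation}
Its commutators span $[U,U]$, the spaces $Ue_j$ with $j\geq2$, and ${\rm Im}\,\Oc$, for a total of $10+30+7$ dimensions. Let $M1$ and $M2$ denote the two sectors in (\ref{M}). Their dimensions compare with those of \cite{crt} as follows:
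\begin{equation}
\begin{array}{|c||c|c|c|c|}\hline
&M1&M2&M1\cap M2&M1+M2\\ \hline\hline
\text{type II}&11&41&0&52\\ \hline
\text{type I}&11&47&6&52\\ \hline
\end{array}
\end{equation}
Both types saturate the right-hand side, but the decomposition $52=11+41$ depends on the realization.

\section{Conclusions.}

We have determined the smallest octonionic and split-octonionic Gamma matrices, and the shortest Weyl spinors, in every signature. For $D\geq10$ the dimension of the real Clifford module is the only constraint, and the two octonion algebras give the same answer. They differ in low dimensions, and also when a real matrix $A$ is required. In eleven dimensions this requirement reduces the continuous families of $4\times4$ realizations over $\Oc$ to three classes.

Three questions are not settled here. For $D\leq9$, and for Weyl spinors with $D\leq10$, we found the smallest size but not all the possible ones. For instance, we do not know whether $C(5,4)$ has a realization of size $6$ over $\Oc$. The hermitian problem over $\Os$ was solved only for odd $D\geq11$. Finally, our lower bounds concern matrices obeying the Clifford relation (\ref{cl}) on spinors. They say nothing about non-monomial matrices which satisfy only the matrix identity, and for which the Dirac operator does not square to the wave operator.

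\begin{thebibliography}{99}
\bibitem{kt} T. Kugo and P. Townsend, Nucl. Phys. {\bf B 221}, 357 (1983).
\bibitem{bh} J.C. Baez and J. Huerta, Adv. Theor. Math. Phys. {\bf 15}, 1373 (2011).
\bibitem{hull} C.M. Hull, JHEP 9811 (1998), 017.
\bibitem{abs} M.F. Atiyah, R. Bott and A. Shapiro, Topology {\bf 3} (Suppl. 1), 3 (1964).
\bibitem{por} I.R. Porteous, ``Clifford Algebras and the Classical Groups'', Cambridge Univ. Press (1995).
\bibitem{sm} J. Schray and C.A. Manogue, ``Octonionic representations of Clifford algebras and triality'', hep-th/9407179.
\bibitem{crt} H.L. Carrion, M. Rojas and F. Toppan, ``Quaternionic and Octonionic Spinors. A Classification'', JHEP 0304 (2003), 040, hep-th/0302113.
\bibitem{top} F. Toppan, ``Quaternionic and Octonionic Spinors'', hep-th/0503210.
\bibitem{lt} J. Lukierski and F. Toppan, Phys. Lett. {\bf B 539}, 266 (2002).
\bibitem{kuto} Z. Kuznetsova and F. Toppan, ``Superalgebras of (split-)division algebras and the split octonionic $M$-theory in $(6,5)$-signature'', hep-th/0610122.
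\bibitem{abdhn} A. Anastasiou, L. Borsten, M.J. Duff, L.J. Hughes and S. Nagy, ``An octonionic formulation of the M-theory algebra'', arXiv:1402.4649.
\bibitem{bk} N. Bhoja and K. Krasnov, ``Notes on Spinors and Polyforms II: Quaternions and Octonions'', arXiv:2205.05447.
\bibitem{kra} K. Krasnov, ``Spin(11,3), particles and octonions'', arXiv:2104.01786.
\bibitem{fla} H. Flanders, J. London Math. Soc. {\bf 37}, 10 (1962).
\end{thebibliography}
\end{document}
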